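\documentclass[onecolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Arbitrary atomtronic circuits in synthetic dimensions with the minimal number of internal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loops are essential to atomtronic qubits, and a synthetic dimension allows a single loop to be built on a line. This study determines which circuits can be built in this way. We consider an open chain of optical wells with uniform tunneling, state-independent contact interaction, and static light coupling $M$ internal states. A circuit with arbitrary junctions and fluxes can be realized to any accuracy if and only if its islands can be ordered so that the couplings passing over each island have rank at most $M-1$. The construction uses $2n-1$ wells for $n$ islands and keeps the interaction local. For accuracy $\varepsilon$ and junctions spanning at most $\ell$ islands, the tunneling has to exceed the circuit energy by a factor of order $\ell^{2}/\varepsilon^{2}$, whatever the size of the circuit. We prove that this scaling is optimal. Two internal states suffice for every ring, two-leg ladder, star and uniform all-to-all network, whereas a generic square array of width $W$ needs exactly $W$. Flux qubits and their gate sequences carry over to one dimension with explicit many-atom error bounds.
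\end{abstract}

\maketitle

\begin{flushleft}
  \textbf{Introduction}
\end{flushleft}

Atomtronic circuits consist of condensate islands joined by Josephson junctions~\cite{Amico}. Their most useful functions rely on closed loops. Loops give the atomtronic superconducting quantum interference device (SQUID)~\cite{Ryu}, flux qubits~\cite{Solenov,Aghamalyan}, parity-protected qubits~\cite{Cataldo} and qubit networks~\cite{Safaei}. In position space these devices need at least two dimensions, with a trap shaped for each circuit.

Atom internal states can replace one spatial direction~\cite{Boada,Celi,Livi}. Lai, Ma and Wei~\cite{Lai} used this idea to build a SQUID from two wells and two internal states, and derived a flux-tunable qubit in a mean-field treatment. Earlier, Tian and Zoller~\cite{Tian} proposed a flux qubit made of three internal states in one well. Zigzag and other special lattices have been designed with laser-assisted tunneling~\cite{Anisimovas,Suszalski}. Closest to the present work, Cabedo \emph{et al.}~\cite{Cabedo} and Barbiero \emph{et al.}~\cite{Barbiero} showed that the lower band of a uniform two-state ladder forms a triangular ladder. Each of these schemes produces particular geometries. The direct approach, with one internal state for each island, meets a basic obstacle. A state-independent interaction acts equally on all states in a well, so these states do not have separate charging energies. Pulsed schemes have been proposed to restore them~\cite{Trotter}.

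General reductions to one dimension also exist. Tridiagonalization maps a network to a chain~\cite{Busser,Yu}, but it mixes the islands and does not preserve on-site interactions. Perturbative gadgets and clock constructions simulate arbitrary spin Hamiltonians on low-dimensional lattices~\cite{Oliveira,Cubitt,Zhou}, and some lower bounds on their energy cost are known~\cite{Harley}. They use designed two-body couplings, which a contact interaction does not supply. To our knowledge, it has remained open which circuits a laser-coupled chain can realize and at what cost.

In this paper, we answer both questions. We show that every circuit of identical islands can be realized in one dimension with static light, and we find the exact number of internal states it needs. We also find the optimal scaling of the required tunneling. The SQUID of Ref.~\cite{Lai} is the case of two islands. No mean-field approximation is made. The idea of passing a low-rank signal along a chain comes from the theory of quasiseparable matrices~\cite{Eidelman,Dewilde}. The new steps are to turn that signal into the lowest band of a uniform atomic lattice, and to prove the two matching lower bounds.

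\begin{flushleft}
  \textbf{Atomtronic circuits in position space}
\end{flushleft}

We set $\hbar=1$. A circuit of $n$ islands is described by the Bose-Hubbard Hamiltonian
\begin{equation}
\hat H_{T}=\sum_{j,k=1}^{n}T_{jk}\hat b_{j}^{\dag}\hat b_{k}+\frac{U}{2}\sum_{k=1}^{n}\hat n_{k}(\hat n_{k}-1).
\label{eq:circuit}
\end{equation}
The Hermitian matrix $T$ is arbitrary. It contains the island potentials, the junction strengths and, in its phases, the fluxes through all loops. We write $t=\|T\|>0$, where matrix norms are operator norms. The basis vectors of $\mathbb C^{n}$ are $e_{k}$.

Suppose the islands are placed on a line in the order $1,\dots,n$. The \emph{range} is the smallest $\ell\ge1$ such that $T_{ij}=0$ for $|i-j|>\ell$. The junctions that pass over island $k$ form the \emph{bypass block}
\begin{equation}
T^{[k]}=(T_{ij})_{i>k,\;j<k},\qquad r_{k}=\operatorname{rank}T^{[k]}.
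\end{equation}
The quantity that will control the problem is
\begin{equation}
M_{*}(T)=1+\min_{\text{orders}}\;\max_{k}\;r_{k}.
\label{eq:Mstar}
\end{equation}
It is a relative of the rank-width of a graph~\cite{Oum}.

\begin{flushleft}
  \textbf{Chain of wells with atom internal states}
\end{flushleft}

The physical system is an open chain of wells $\alpha$ with internal states $s=1,\dots,M$. In the rotating frame,
\begin{equation}
\hat H=\sum_{\alpha,s,s'}(F_{\alpha})_{ss'}\hat a_{\alpha s}^{\dag}\hat a_{\alpha s'}-J\sum_{\alpha,s}(\hat a_{\alpha+1,s}^{\dag}\hat a_{\alpha s}+H.c.)+\frac{U}{2}\sum_{\alpha}\hat N_{\alpha}(\hat N_{\alpha}-1),
\label{eq:chain}
\end{equation}
with $\hat N_{\alpha}=\sum_{s}\hat a_{\alpha s}^{\dag}\hat a_{\alpha s}$. The Hermitian matrices $F_{\alpha}$ contain the Rabi couplings, laser phases and light shifts. We assume that they can be set well by well. They are the only quantities that we program. For two wells and $M=2$, Eq.~\eqref{eq:chain} includes the model of Ref.~\cite{Lai}.

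Let $h$ be the one-atom Hamiltonian, with levels $\lambda_{1}(h)\le\lambda_{2}(h)\le\cdots$. Assign to the islands wells $\alpha_{1}<\dots<\alpha_{n}$ and unit spinors $\chi_{k}\in\mathbb C^{M}$, and define the isometry $Ee_{k}=|\alpha_{k},\chi_{k}\rangle$. Adapting a standard definition of simulation~\cite{Bravyi}, we say that the chain \emph{realizes} $T$ with accuracy $0<\varepsilon\le1/4$ if some isometry $V$ satisfies
\begin{equation}
\|V-E\|\le\varepsilon,\qquad \|hV-VT\|\le\varepsilon t,\qquad \lambda_{n+1}(h)\ge t/\varepsilon.
\label{eq:realize}
\end{equation}
Thus the islands are localized, they have the right couplings, and all other modes lie far above them. The last condition is void if $h$ has only $n$ levels. The following statements will be proved.

\medskip
\noindent\textbf{(A) Construction.} \emph{If $r_{k}\le M-1$ for all $k$ and}
\begin{equation}
J\ge1600\,\ell^{2}t/\varepsilon^{2},
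\label{eq:A}
\end{equation}
\emph{then a chain of $2n-1$ wells with suitable $F_{\alpha}$ realizes $T$ with accuracy $\varepsilon$.}

\medskip
\noindent\textbf{(B) Number of internal states.} \emph{If a chain of any length realizes $T$ with accuracy $\varepsilon$, the $M$-th largest singular value of every bypass block obeys}
\begin{equation}
\sigma_{M}(T^{[k]})\le24\,\varepsilon t.
\label{eq:B}
\end{equation}

\noindent\textbf{(C) Energy scale.} \emph{For every such chain, every $M$, and all islands $i,j$ with $i-j\ge3$,}
\begin{equation}
J\ge\frac{(i-j-2)^{2}}{4\varepsilon^{2}}\left(\|T_{\ge i,\le j}\|-17\varepsilon t\right),
\label{eq:C}
\end{equation}
\emph{where $T_{\ge i,\le j}$ is the block of $T$ with rows $\ge i$ and columns $\le j$.}

\medskip
There are only finitely many orders. Hence (A) and (B) show that \emph{a circuit can be realized with arbitrary accuracy if and only if $M\ge M_{*}(T)$.}

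Let us first show that Eq.~\eqref{eq:realize} controls the interacting system. We need an elementary fact. Suppose that $H$ and $H_{0}$ are Hermitian, $H_{0}$ has dimension $\mathcal N$, and $\|HV-VH_{0}\|\le\rho$ for an isometry $V$. With $Q=1-VV^{\dag}$, put
\begin{equation}
H'=VH_{0}V^{\dag}+QHQ,\qquad\text{so that}\qquad\|H-H'\|\le2\rho.
\label{eq:split}
\end{equation}
The bound holds because the diagonal and off-diagonal parts of $H-H'$ each have norm at most $\rho$. By Weyl's inequality, the ordered levels of $H$ and $H'$ differ by at most $2\rho$. If $\lambda_{\mathcal N+1}(H)>\|H_{0}\|+2\rho$, the lowest $\mathcal N$ levels of $H'$ are therefore those of $H_{0}$. In particular, Eq.~\eqref{eq:realize} gives $\lambda_{1}(h)\ge-3t/2$.

For $N$ atoms, define $V_{N}=V^{\otimes N}$, $E_{N}=E^{\otimes N}$ and $\mathcal E=Nt+2|U|N^{2}$. The interaction of one pair of atoms is $Up$ in the chain and $Up_{T}$ in the circuit. Here $p$ projects on a common well and $p_{T}$ on a common island. Different islands occupy different wells, so $pE_{2}=E_{2}p_{T}$. Since $\|V_{2}-E_{2}\|\le2\varepsilon$, we have $\|pV_{2}-V_{2}p_{T}\|\le4\varepsilon$. Summing over atoms and pairs gives
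\begin{equation}
\|\hat HV_{N}-V_{N}\hat H_{T}\|\le\varepsilon\mathcal E.
\label{eq:residual}
\end{equation}
Duhamel's formula and $\|V_{N}-E_{N}\|\le N\varepsilon$ then bound the dynamics at time $\tau\ge0$,
\begin{equation}
\|e^{-i\hat H\tau}E_{N}-E_{N}e^{-i\hat H_{T}\tau}\|\le\varepsilon(2N+\mathcal E\tau).
\label{eq:dynamics}
\end{equation}

The circuit has $\mathcal N=\binom{N+n-1}{N}$ states. Without interaction, every chain state with an atom outside the lowest $n$ orbitals has energy at least $t/\varepsilon-3Nt/2$. The interaction has norm at most $|U|N^{2}/2$, so $\lambda_{\mathcal N+1}(\hat H)\ge t/\varepsilon-3\mathcal E/2$. Also $\|\hat H_{T}\|\le\mathcal E$. For $\varepsilon\le t/(4\mathcal E)$, Eq.~\eqref{eq:split} therefore yields
\begin{equation}
|\lambda_{m}(\hat H)-\lambda_{m}(\hat H_{T})|\le2\varepsilon\mathcal E,\qquad m=1,\dots,\mathcal N.
\label{eq:levels}
\end{equation}
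The lowest levels of the chain reproduce the entire spectrum of the circuit, with no extra levels among them.

To construct $V$, we will start from an unnormalized map $\Phi=E+Z$ with $E^{\dag}Z=0$, $\|Z\|\le\theta\le1$ and $\|h\Phi-ET\|\le\delta$. Put $S=(1+Z^{\dag}Z)^{-1/2}$ and $V=\Phi S$. Then $1-\theta^{2}/2\le S\le1$ and $(V-E)^{\dag}(V-E)=2-2S$. Moreover, $hV-VT=(h\Phi-ET)S+ET(S-1)+(E-V)T$. It follows that
\begin{equation}
\|V-E\|\le\theta,\qquad\|hV-VT\|\le\delta+\tfrac32\theta t.
\label{eq:normalize}
\end{equation}

\begin{flushleft}
  \textbf{Atomtronic wires in atom internal states}
\end{flushleft}

We now prove (A), in units with $t=1$. The first step replaces all long junctions by couplings between neighboring cells. Each cell has one mode for the island, and its other modes act as wires.

Let $P_{k}$ project on the islands after $k$, and define
\begin{equation}
\mathcal C_{k}=\operatorname{span}\{P_{k}Te_{j}:\,j<k\}\subset\mathbb C^{n}.
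\end{equation}
This space has dimension $r_{k}$ and is supported on the islands $k+1,\dots,k+\ell-1$. It satisfies $P_{k}\mathcal C_{m}\subset\mathcal C_{k}$ for $m\le k$. Let $\Pi_{k}$ be the orthogonal projector on $\mathcal C_{k}$. We introduce
\begin{equation}
\tilde T=T+\frac1\ell\sum_{m}\Pi_{m},
\end{equation}
where the added term will cancel the back-action of the wires exactly. The supports give $0\le\sum_{m}\Pi_{m}\le\ell-1$, so $\|\tilde T\|\le2$. They also show that $\tilde T$ has range at most $\ell$. Since $\Pi_{m}e_{j}=0$ unless $m<j$, we still have
\begin{equation}
P_{k}\tilde Te_{j}\in\mathcal C_{k}\qquad(j<k).
\label{eq:closed}
\end{equation}

Cell $k$ carries an island amplitude $x_{k}\in\mathbb C$ and a wire amplitude $y_{k}\in\mathcal C_{k}$. Note that $y_{1}=0$. Put $z_{1}=0$ and
\begin{equation}
z_{k}=y_{k}-P_{k}(y_{k-1}+x_{k-1}\tilde Te_{k-1}),\qquad k\ge2.
\end{equation}
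By Eq.~\eqref{eq:closed}, $z_{k}\in\mathcal C_{k}$. With $\tilde T^{(1)}$ the tridiagonal part of $\tilde T$, consider the energy
\begin{equation}
q=x^{\dag}\tilde T^{(1)}x+2\operatorname{Re}\sum_{k<n}\bar x_{k+1}\,e_{k+1}^{\dag}y_{k}+\ell\sum_{k}\|z_{k}\|^{2}.
\label{eq:q}
\end{equation}
It couples only neighboring cells. Solving the recursion gives
\begin{equation}
y_{k}=P_{k}\sum_{j<k}x_{j}\tilde Te_{j}+P_{k}\sum_{j\le k}z_{j}.
\label{eq:y}
\end{equation}
Insert this in the middle term of Eq.~\eqref{eq:q}. The first sum supplies all entries of $\tilde T$ outside its tridiagonal part. The second gives $2\operatorname{Re}\sum_{j}x^{\dag}z_{j}$, because $z_{j}$ is supported after $j$. Completing the square, we obtain the exact identity
\begin{equation}
q=x^{\dag}Tx+\ell\sum_{j}\|z_{j}+\Pi_{j}x/\ell\|^{2}.
\label{eq:square}
\end{equation}
The minimum over the wires is thus precisely the energy of the desired circuit.

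Each sum in Eq.~\eqref{eq:y} has fewer than $\ell$ nonzero terms, with $j$ within distance $\ell-1$ of $k$. Hence
\begin{equation}
\|y\|\le2\sqrt\ell\,\|x\|+\ell\|z\|.
\end{equation}
At the minimum, $z_{j}=-\Pi_{j}x/\ell$, so $\|z\|\le\|x\|/\sqrt\ell$ and $\|y\|\le3\sqrt\ell\,\|x\|$. For $x=0$ we have $q\ge\|y\|^{2}/\ell$.

We take the physical wire amplitudes to be $w_{k}=\sqrt{\ell/J}\,y_{k}$, expressed in an orthonormal basis of $\mathcal C_{k}$. We also include in $w_{k}$ the $M-1-r_{k}$ unused amplitudes, which are given energy $J$ and no couplings. Then $u_{k}=(x_{k},w_{k})\in\mathbb C^{M}$. With $\gamma=\ell/\sqrt J\le\varepsilon/40$, the estimates become
\begin{equation}
\|w\|\le3\gamma\|x\|\ \ \text{at the minimum},\qquad q\ge\|w\|^{2}/\gamma^{2}\ \ \text{for }x=0.
\label{eq:wire}
\end{equation}
The wires are stiff and nearly empty, and neither bound depends on $n$.

\begin{flushleft}
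  \textbf{Atomtronic circuits in synthetic dimensions}
\end{flushleft}

The second step replaces the couplings between cells by uniform, state-independent tunneling. Write
\begin{equation}
q=\sum_{k}u_{k}^{\dag}D_{k}u_{k}-2\operatorname{Re}\sum_{k<n}u_{k+1}^{\dag}K_{k}u_{k}.
\end{equation}
From Eq.~\eqref{eq:q}, omitting the unused amplitudes,
\begin{equation}
u_{k+1}^{\dag}K_{k}u_{k}=Jw_{k+1}^{\dag}w_{k}+\sqrt{J\ell}\,x_{k}w_{k+1}^{\dag}\tilde Te_{k}-\sqrt{J/\ell}\,\bar x_{k+1}e_{k+1}^{\dag}w_{k}-\tilde T_{k+1,k}\bar x_{k+1}x_{k}.
\end{equation}
The four blocks have norms at most $J$, $2J\gamma$, $J\gamma$ and $2$, respectively.

Take polar decompositions $K_{k}=O_{k}|K_{k}|$ with $O_{k}$ unitary. Define $G_{1}=1$, $G_{k+1}=O_{k}G_{k}$ and $\eta=\varepsilon/12$. Cell $k$ is placed in well $2k-1$, with amplitude $\psi_{2k-1}=G_{k}^{\dag}u_{k}$. Its island spinor is $\chi_{k}=G_{k}^{\dag}(1,0,\dots,0)^{\mathsf T}$. The matrices
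\begin{equation}
R_{k}=G_{k+1}^{\dag}(K_{k}+\eta O_{k})G_{k}=G_{k}^{\dag}(|K_{k}|+\eta)G_{k}
\end{equation}
are positive. The block norms above, together with $2+\eta\le J\gamma$, give
\begin{equation}
\eta\le R_{k}\le2J,\qquad\|R_{k}\chi_{k}\|\le3J\gamma,\qquad\|R_{k}\chi_{k+1}\|\le3J\gamma.
\label{eq:R}
\end{equation}
For the last inequality we used $R_{k}=R_{k}^{\dag}$ and the island row of $K_{k}$.

The light fields of the chain are
\begin{equation}
F_{2k-1}=G_{k}^{\dag}D_{k}G_{k}+R_{k-1}+R_{k},\qquad F_{2k}=J^{2}R_{k}^{-1},
\label{eq:fields}
\end{equation}
with $R_{0}=R_{n}=0$. To verify this choice, define $h_{0}$ by
\begin{equation}
\psi^{\dag}h_{0}\psi=q+\sum_{k<n}\big\|R_{k}^{-1/2}[J\psi_{2k}-R_{k}(\psi_{2k-1}+\psi_{2k+1})]\big\|^{2}.
\label{eq:h0}
\end{equation}
Expanding the squares produces the fields \eqref{eq:fields} and the tunneling $-J$ between all neighboring wells. The direct coupling between wells $2k-1$ and $2k+1$ is $-(R_{k}-\eta)$ from $q$ and $+R_{k}$ from the square. Only $\eta$ remains, so $\|h-h_{0}\|\le2\eta$.

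By Eqs.~\eqref{eq:square} and \eqref{eq:h0}, $h_{0}-ETE^{\dag}$ is a sum of squares. For each $x$, let $\Phi x$ be the vector with island amplitudes $x$ on which all these squares vanish. A positive operator annihilates any vector on which its quadratic form is zero. Therefore
\begin{equation}
h_{0}\Phi=ET.
\end{equation}
The square in Eq.~\eqref{eq:h0} vanishes at $\psi_{2k}^{*}=R_{k}(\psi_{2k-1}+\psi_{2k+1})/J$. By Eq.~\eqref{eq:R}, the vector of these even-well amplitudes satisfies
\begin{equation}
\|\psi^{*}_{\rm even}\|\le6\gamma\|x\|+4\|w\|.
\label{eq:even}
\end{equation}
Together with Eq.~\eqref{eq:wire}, this gives $\|\Phi-E\|\le\sqrt{3^{2}+18^{2}}\,\gamma\le\varepsilon/2$. Also $\|h\Phi-ET\|\le2\eta\|\Phi\|\le\varepsilon/4$. Equation~\eqref{eq:normalize} now yields the first two conditions of Eq.~\eqref{eq:realize}.

For the third condition, set $x=0$. Equations~\eqref{eq:wire}, \eqref{eq:R} and \eqref{eq:even} give
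\begin{equation}
\psi^{\dag}h_{0}\psi\ge\frac{\|w\|^{2}}{\gamma^{2}}+\frac J2\|\psi_{\rm even}-\psi^{*}_{\rm even}\|^{2},\qquad
\|\psi\|^{2}\le33\|w\|^{2}+2\|\psi_{\rm even}-\psi^{*}_{\rm even}\|^{2}.
\end{equation}
Since $J\gamma^{2}\ge1$, we have $\psi^{\dag}h_{0}\psi\ge\|\psi\|^{2}/(33\gamma^{2})$ on a subspace of codimension $n$. The min-max principle gives $\lambda_{n+1}(h)\ge48/\varepsilon^{2}-2\eta\ge1/\varepsilon$. This proves (A). Restoring units, the fields are of order $J$ in the odd wells and at most $12J^{2}/(\varepsilon t)$ in the even wells.

\begin{flushleft}
  \textbf{Minimal resources in synthetic dimensions}
\end{flushleft}

We prove (B) under weaker assumptions, which allow islands to share a well or to spread over many wells. Let the columns of $E$ be any orthonormal single-well modes, ordered so that $\alpha_{1}\le\dots\le\alpha_{n}$. Replace the first condition of Eq.~\eqref{eq:realize} by
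\begin{equation}
\|E^{\dag}V-D\|\le\varepsilon,\qquad D\ \text{diagonal},\quad 0<d\le D_{kk}\le1.
\label{eq:private}
\end{equation}
This only asks that each island have appreciable weight on one mode of its own. The original condition implies Eq.~\eqref{eq:private} with $d=1$.

Consider $\Sigma=[E^{\dag}(h-it)^{-1}E]^{-1}$. It is the Schur complement of $h-it$ obtained by eliminating all modes orthogonal to $E$. The eliminations are allowed because $h$ is Hermitian and $it$ is not real. Fix $k$, and let $m$ columns of $E$ lie in well $\alpha_{k}$.

First eliminate the modes strictly to the left and strictly to the right of this well. The two sides are not directly coupled, so no coupling between them is generated. Then eliminate the $M-m$ remaining modes in the well. This adds a matrix of rank at most $M-m$. Finally, each of the other $m-1$ islands in the well contributes one row or one column to the bypass block. Hence
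\begin{equation}
\operatorname{rank}\Sigma^{[k]}\le M-1.
\label{eq:rank}
\end{equation}

It remains to compare $\Sigma$ with $T$. Apply Eq.~\eqref{eq:split} to $h$. Replacing $h$ by $h'$ changes the resolvent at $it$ by at most $2\varepsilon/t$. The high levels of $h'$ contribute at most another $2\varepsilon/t$. Thus $\|(h-it)^{-1}-V(T-it)^{-1}V^{\dag}\|\le4\varepsilon/t$, and Eq.~\eqref{eq:private} gives
\begin{equation}
\|(D\Sigma D)^{-1}-(T-it)^{-1}\|\le\frac{6\varepsilon}{d^{2}t}.
\end{equation}
We have $\|T-it\|=\sqrt2\,t$. For $\varepsilon\le d^{2}/17$, inversion by the Neumann series yields $\|D\Sigma D-(T-it)\|\le24\varepsilon t/d^{2}$. Multiplication by $D$ does not change the rank \eqref{eq:rank}. Therefore $\sigma_{M}(T^{[k]})\le24\varepsilon t/d^{2}$. For $\varepsilon>d^{2}/17$ this inequality is trivial, since its right side exceeds $t$. This proves (B), and shows that sharing or spreading the islands in this way cannot save an internal state.

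To prove (C), we use the double-commutator localization formula known from Schr\"odinger operators~\cite{Cycon}. Let $m=i-j-2\ge1$. Define a function $f$ of the well index that is zero up to well $\alpha_{j}+1$, rises by $1/m$ per well, and equals one from well $\alpha_{j}+m+1$ onward. Note that $\alpha_{i}\ge\alpha_{j}+m+2$. Put
\begin{equation}
A=h+2t\ge0,\qquad\Gamma=f^{2}A-2fAf+Af^{2}.
\end{equation}
The operator $\Gamma$ is a hopping of strength $J/m^{2}$ within the ramp, so $\|\Gamma\|\le2J/m^{2}$.

Take unit vectors $x_{L}$ and $x_{R}$ supported on islands $\le j$ and $\ge i$, respectively, and put $v_{L,R}=Vx_{L,R}$. By Eq.~\eqref{eq:realize}, $\|Av_{L,R}\|\le4t$. The part of $v_{L}$ beyond well $\alpha_{j}$ has norm at most $\varepsilon$, and so does the part of $v_{R}$ before well $\alpha_{i}$. Every matrix element of $\Gamma$ between these two vectors, diagonal or not, is thus at most $2J\varepsilon^{2}/m^{2}$ in modulus. For $a=fv_{L}$,
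\begin{equation}
a^{\dag}Aa=\operatorname{Re}\,(f^{2}v_{L})^{\dag}Av_{L}-\tfrac12v_{L}^{\dag}\Gamma v_{L}\le\beta,\qquad\beta=4\varepsilon t+J\varepsilon^{2}/m^{2}.
\end{equation}
The same bound holds for $b=(1-f)v_{R}$, because $\Gamma$ is unchanged under $f\to1-f$. Positivity of $A$ then gives $|a^{\dag}Ab|\le\beta$. Direct expansion shows that
\begin{equation}
\tfrac12v_{L}^{\dag}Av_{R}=-a^{\dag}Ab+v_{L}^{\dag}(f-\tfrac12f^{2})Av_{R}+\tfrac12v_{L}^{\dag}A(1-f^{2})v_{R}+\tfrac12v_{L}^{\dag}\Gamma v_{R}.
\end{equation}
The four terms are bounded by $\beta$, $2\varepsilon t$, $2\varepsilon t$ and $J\varepsilon^{2}/m^{2}$. Hence $|v_{L}^{\dag}Av_{R}|\le4\beta$. This matrix element differs from $x_{L}^{\dag}Tx_{R}$ by at most $\varepsilon t$, so
\begin{equation}
|x_{L}^{\dag}Tx_{R}|\le17\varepsilon t+4J\varepsilon^{2}/m^{2}.
\end{equation}
Maximizing over $x_{L}$ and $x_{R}$ proves (C).

Suppose that, in the chosen order, a junction of strength at least $ct$ spans a distance $\ell\ge3$. For $\varepsilon\le c/34$, Eq.~\eqref{eq:C} requires $J\ge c\,\ell^{2}t/(72\varepsilon^{2})$. This matches Eq.~\eqref{eq:A} up to a constant. Reordering does not help in general. For the all-to-all circuit $T_{ij}=-t/n$, with $n$ divisible by three, the block between the first and last thirds has norm $t/3$ in every order. Its cost is therefore of order $n^{2}t/\varepsilon^{2}$ for large $n$ and small $\varepsilon$, however many internal states are available.

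\begin{flushleft}
  \textbf{Atomtronic flux qubits in synthetic dimensions}
\end{flushleft}

Let us evaluate Eq.~\eqref{eq:Mstar} for circuits of interest. Only open chains, and disjoint unions of them, have $M_{*}=1$. A circuit of range $\ell$ has $M_{*}\le\ell$, since its bypass blocks have at most $\ell-1$ nonzero columns. Two-leg ladders, zigzag ladders and chains of rhombi have range two. So does any ring in the folded order $1,n,2,n-1,\dots$. All of them need only two internal states, for arbitrary junctions and fluxes.

The rank can be far smaller than the range. A star with its hub placed first has $r_{k}\le1$, as does the uniform all-to-all circuit. Two internal states thus connect any number of islands through a common bus. At the other extreme, a generic all-to-all circuit has $r_{k}=\min(k-1,n-k)$ and needs exactly $\lceil n/2\rceil$ states. This number suffices for every circuit of $n$ islands.

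A $W\times L$ square array with $L\ge W$ has range $W$ when ordered column by column. For generic junctions $M_{*}$ is exactly $W$, by the following standard argument with crosses~\cite{Seymour}. Suppose that some order had $r_{k}\le W-2$ for all $k$. The rank of a generic bypass block is the largest number of disjoint junctions in it. By K\"onig's theorem, some $r_{k}$ islands meet all its junctions. Removing these and island $k$, at most $W-1$ islands in all, disconnects the islands before $k$ from those after $k$. A full row and a full column survive. Their union $X_{k}$ is connected and so lies on one side of $k$. Since $X_{1}$ lies after and $X_{n}$ before, there is a $k$ with $X_{k}$ after $k$ and $X_{k+1}$ before $k+1$. These two crosses would be disjoint, which is impossible.

Circuits of range two admit a cheaper realization, with one well per island and $J\ge15t/\varepsilon$. It extends the uniform mapping of Refs.~\cite{Cabedo,Barbiero} to arbitrary couplings, with an error bound. The second-neighbor junctions form two open chains. We can therefore choose the island phases so that $T_{k-1,k+1}=-\kappa_{k}\le0$, and we set $\kappa_{1}=\kappa_{n}=0$. Put $c_{k}=-T_{k,k+1}/J$ and $\nu_{k}=\sqrt{1-|c_{k}|^{2}}$. Starting from any orthonormal pair $\chi_{1},\xi_{1}\in\mathbb C^{2}$, define
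\begin{equation}
\chi_{k+1}=c_{k}\chi_{k}+\nu_{k}\xi_{k},\qquad\xi_{k+1}=\nu_{k}\chi_{k}-\bar c_{k}\xi_{k},\qquad F_{k}=\mu_{k}\chi_{k}\chi_{k}^{\dag}+\Omega_{k}\xi_{k}\xi_{k}^{\dag},
\end{equation}
\begin{equation}
\Omega_{k}=\frac{J^{2}}{\kappa_{k}+t^{2}/J},\qquad\mu_{k}=T_{kk}+\frac{J^{2}}{\Omega_{k-1}}+\frac{J^{2}}{\Omega_{k+1}}.
\end{equation}
Terms with an index outside $1,\dots,n$ are omitted. In the dressed basis,
\begin{equation}
h=\begin{pmatrix}h_{\chi}&B\\B&\Omega+C\end{pmatrix}.
\end{equation}
Here $h_{\chi}$ is tridiagonal with entries $\mu_{k}$ and $T_{k,k+1}$. The only nonzero entries of $B$ are $B_{k,k+1}=B_{k+1,k}=-J\nu_{k}$. Furthermore, $\Omega=\operatorname{diag}(\Omega_{k})\ge J^{2}/(2t)$ and $\|C\|\le2t$.

Choose $\Phi x=(x,-\Omega^{-1}Bx)$, so that $\theta=4t/J$. The matrix $h_{\chi}-B\Omega^{-1}B-T$ has at most three nonzero entries per row, each of modulus at most $t^{2}/J$. Also $\|C\Omega^{-1}B\|\le8t^{2}/J$. Hence $\delta\le9t^{2}/J$, and Eq.~\eqref{eq:normalize} gives $\|hV-VT\|\le15t^{2}/J$. Finally, $\lambda_{n+1}(h)\ge J^{2}/(2t)-2t$. All conditions of Eq.~\eqref{eq:realize} follow.

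For two wells driven with relative laser phase $\phi$, the overlap of the lower dressed states is $\cos(\phi/2)$. This gives the tunable junction $T_{12}=-J\cos(\phi/2)$ of Ref.~\cite{Lai}. The resulting qubit is a transmon, whose anharmonicity is about $U/4$~\cite{Koch}.

Three wells already give a qubit made of opposite persistent currents, of the kind studied in Refs.~\cite{Tian,Hallwood,Aghamalyan}. Take $U>0$, $N\ge2$, $T_{jj}=0$ and $T_{jk}=t/2$ for $j\ne k$, which is a triangle with flux $\pi$. The two circulating orbitals are degenerate and lie $3t/2$ below the third. In terms of their occupations $n_{\pm}$, the projected interaction is
\begin{equation}
\frac U6\,[N(N-1)+2n_{+}n_{-}].
\end{equation}
Its ground states are the two circulating condensates, and the next level is higher by $U(N-1)/3$.

The full interaction is nonnegative and has norm at most $UN^{2}/2$. For $t\ge UN^{2}$, its off-diagonal part is bounded below by $-U^{2}N^{4}/(4t)$ on the projected space and by $-t$ on the complement. By min-max, the projected levels are then accurate to $U^{2}N^{4}/(4t)$. For $\varepsilon\le t/(4\mathcal E)$, Eq.~\eqref{eq:levels} shows that the three-well chain has
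\begin{equation}
\lambda_{2}-\lambda_{1}\le\zeta,\qquad\lambda_{3}-\lambda_{2}\ge\frac{U(N-1)}{3}-\zeta,\qquad\zeta=4\varepsilon\mathcal E+\frac{U^{2}N^{4}}{4t}.
\end{equation}
The error $\zeta$ can be made arbitrarily small. The energy that isolates this qubit is thus larger than in the two-well device by a factor of order $N$, with the same two internal states and the same interaction.

Gates carry over as well. Consider a sequence of circuits with a common island order, each realized by (A) with the same $J$. Between two settings, an instantaneous on-site pulse rotates each old spinor $\chi_{k}$ into the new one. The errors \eqref{eq:dynamics} of the steps then add. For example, the processor of Ref.~\cite{Tian} is a row of triangles with tunneling between corresponding islands of neighboring triangles. It has range three. A register of any length, with its one- and two-qubit sequences, therefore fits in a chain with three internal states. The original proposal needs collisions that distinguish the internal states, whereas here a state-independent interaction is enough.

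\begin{flushleft}
  \textbf{Conclusions}
\end{flushleft}

A synthetic dimension can bring every circuit of the form \eqref{eq:circuit} into one spatial dimension. The minimal number of internal states is one more than the largest bypass rank in the best order. The required tunneling scales as $\ell^{2}t/\varepsilon^{2}$, which is optimal for strong junctions of range at least three. Circuits of range two need only one well per island and tunneling of order $t/\varepsilon$.

These results concern the single-band, rotating-wave model \eqref{eq:chain} with individually addressed wells and no atom loss. The numerical constants have not been optimized, and the many-atom error bounds grow with $N$. In a given lattice the general construction therefore yields slow circuits, and Eq.~\eqref{eq:C} shows that a slowdown of this order is unavoidable for long junctions. The range-two construction is the natural starting point for experiments. State-dependent interactions and mutual capacitances between islands remain to be treated.

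\medskip
\emph{Data availability statement}: This work is analytical and generated no data.

\end{document}
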